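\documentclass[leqno]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{mathrsfs}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Short Proof of Fu's Theorem on Deformations of $\ell$-adic
Sheaves with Fixed Local Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Fu's theorem on the deformations of a lisse
sheaf on a curve which leave its local monodromy unchanged. The
universal deformation is obtained by solving one quadratic equation in
power series, and smoothness follows from a product formula for the
determinant.

\noindent {\bf Mathematics Subject Classification:} 14D15.
\end{abstract}

\section*{Introduction}

Throughout, $X$ is a smooth connected projective curve over an
algebraically closed field $k$, with generic point $\eta$, and
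$j:X-S\hookrightarrow X$ is the complement of a finite, possibly empty,
set of closed points. We fix a prime $\ell$ invertible in $k$, and a
field $F$ which is a finite extension or an algebraic closure of
$\mathbb F_\ell$ or of $\mathbb Q_\ell$. For $s\in S$, the generic
point of the strict henselization at $s$ is written $\eta_s$. Put
$$G=\pi_1(X-S,\bar\eta),\qquad G_s=\mathrm{Gal}(\bar\eta_s/\eta_s),$$
and fix the homomorphisms $G_s\to G$, which are canonical up to
conjugation. A lisse $F$-sheaf $\mathscr F$ of rank $r\geq1$ on $X-S$
amounts to a representation $\rho_0:G\to\mathrm{GL}(F^r)$, and its
local monodromy is the family of the $\rho_0|_{G_s}$.

The extent to which the local monodromy determines $\mathscr F$ is
measured by $H^1(X,j_\ast\mathscr End(\mathscr F))$. For $X=\mathbb
P^1$ and an irreducible $\overline{\mathbb Q}_\ell$-sheaf, Katz
\cite[5.0.2]{K} proved that $\mathscr F$ is determined by its local
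monodromy if this group vanishes, and Fu \cite{F2} proved the converse.
For connections, Bloch and Esnault \cite[Theorem 4.10]{BE} obtained
this criterion by studying deformations with fixed formal local data.
The $\ell$-adic version of their deformation theory is due to Fu
\cite{F1}, and the version for overconvergent isocrystals to Agrawal
\cite{A}. Our purpose is to simplify the proof of the main theorem of
\cite{F1}.

We call a map from a profinite set to a finite dimensional $F$-vector
space {\it continuous} if its coordinates are continuous functions with
values in a subfield of $F$ finite over $\mathbb F_\ell$ or $\mathbb
Q_\ell$. This does not depend on the basis. Representations and
cochains are always continuous in this sense, and unadorned tensor
products are over $F$. Let $E=\mathrm{End}_F(F^r)$, with the action
$g\cdot a=\rho_0(g)a\rho_0(g)^{-1}$ of $G$. The condition $E^G=F$ says
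that $\rho_0$ has only scalar endomorphisms.

Let $\mathcal C$ be the category of Artinian local $F$-algebras
$(A,\mathfrak m_A)$ with $A/\mathfrak m_A=F$. For such an $A$, consider
the representations $\rho:G\to\mathrm{GL}(A^r)$ which reduce to
$\rho_0$ and whose restriction to each $G_s$ is conjugate to
$\rho_0|_{G_s}$ under $\mathrm{GL}(A^r)$. Let $R(A)$ be the set of
these representations, taken as in Mazur's theory \cite{M} up to
conjugation by $1+\mathfrak m_A\otimes E$.

\begin{theorem}[Fu]\label{main}
There are a complete noetherian local $F$-algebra $R_{\mathrm{univ}}$
with residue field $F$ and a homomorphism
$\rho_{\mathrm{univ}}:G\to\mathrm{GL}(R_{\mathrm{univ}}^r)$ which lifts
$\rho_0$, is continuous modulo every power of the maximal ideal, and is
conjugate to $\rho_0$ on every $G_s$, such that the following holds.
Define
$$\Phi_A:\mathrm{Hom}(R_{\mathrm{univ}},A)\to R(A),\qquad
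\varphi\mapsto[\varphi(\rho_{\mathrm{univ}})],$$
where $\mathrm{Hom}$ denotes local $F$-algebra homomorphisms.

(i) If $E^G=F$, then every $\Phi_A$ is bijective. Thus
$R_{\mathrm{univ}}$ pro-represents $R$.

(ii) For the ring $F[\epsilon]$ of dual numbers, we have
$R(F[\epsilon])\cong H^1(X,j_\ast\mathscr End(\mathscr F))$.

(iii) If $E^G=F$, then $R_{\mathrm{univ}}\cong F[[t_1,\ldots,t_m]]$,
where $m=\dim_FH^1(X,j_\ast\mathscr End(\mathscr F))$.

(iv) Without any hypothesis on $E^G$, the pair
$(R_{\mathrm{univ}},\rho_{\mathrm{univ}})$ is a hull of $R$. That is,
$\Phi_{F[\epsilon]}$ is bijective, and for every surjection $B\to A$ in
$\mathcal C$ the map
$$\mathrm{Hom}(R_{\mathrm{univ}},B)\to
\mathrm{Hom}(R_{\mathrm{univ}},A)\times_{R(A)}R(B)$$
is surjective. In particular every $\Phi_B$ is surjective.
\end{theorem}

The proof in \cite{F1} is the only one we know in this generality. It
obtains (i) and (iv) by checking the fibre product conditions of
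Schlessinger's theorem \cite{S}. For (iii), it constructs an
obstruction class, proves it independent of choices, and compares it
with the obstruction class of the determinant. It then computes the
universal ring in rank one from Grothendieck's presentation of the
pro-$\ell$ fundamental group of $X$. The later paper \cite{F2} treats a
framed variant with fixed determinant. It also relies on \cite{S}, and
its smoothness statement requires $r$ to be invertible.

We shorten both halves. First, once the matrices which conjugate
$\rho_0|_{G_s}$ into $\rho|_{G_s}$ are counted among the unknowns, the
problem is a system of quadratic equations. We solve it recursively on
a linear subspace transversal to the conjugations. This produces the
ring, the representation and its local conjugating matrices together.
Second, the local errors of a lifting need only satisfy one linear
relation in order to be corrected. This relation is the product formula
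for the determinant {\it of that same lifting}, so no deformation
problem in rank one has to be solved. We therefore need neither
Schlessinger's theorem, nor a well defined obstruction class, nor the
structure of the fundamental group. The only geometric facts used are
the standard ones in Lemma \ref{coh}.

Several ingredients are borrowed. The recursion on a transversal
subspace is Kuranishi's method \cite{Ku}; see \cite{GM} and \cite[\S
4]{Ma}, and see \cite{P} and \cite{W} for related treatments of
representations of profinite groups. The conjugating matrices are the
frames of \cite{F2}. The computation of the tangent space is the usual
one, as in \cite{F1}. The plan of lifting globally, measuring the local
errors by cocycles, and testing them with the trace is that of
\cite[\S 2]{F1}. Our way of completing this plan is an \'etale
counterpart of taking the determinant of the defining relation of a
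surface group.

Parts (i), (ii) and (iv) occupy \S 1, and part (iii) occupies \S 2.

\section{Construction of the universal deformation}

By a {\it module} we mean an $F$-representation of $G$ if $F$ has
characteristic $0$, and a discrete $\ell$-primary torsion $G$-module if
$F$ has characteristic $\ell$. Morphisms are $G$-equivariant maps which
are $F$-linear in the first case and additive in the second. A module
$W$ defines a sheaf $\mathscr W$ on $X-S$, and $W_G$ denotes its
coinvariants. We fix an isomorphism $\mathbb Z_\ell(1)\cong\mathbb
Z_\ell$ over $k$.

\begin{lemma}\label{coh}
There is an exact sequence, functorial in the module $W$,
$$0\to H^1(X,j_\ast\mathscr W)\to H^1(G,W)
\stackrel{\mathrm{res}}\longrightarrow\bigoplus_{s\in S}H^1(G_s,W)
\stackrel{\sigma}\longrightarrow W_G.$$
If $S$ is nonempty, then $H^2(G,W)=0$.
\end{lemma}

\begin{proof}
First let $W$ be a finite $G$-module of $\ell$-power order. The
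Hochschild--Serre sequence for the universal covering gives
$H^1(G,W)=H^1(X-S,\mathscr W)$ and $H^2(G,W)\hookrightarrow
H^2(X-S,\mathscr W)$. The last group is zero when the curve $X-S$ is
affine \cite[XIV 3.2]{SGA4}. The sheaf $R^1j_\ast\mathscr W$ is
supported on $S$, with stalks $H^1(G_s,W)$. So the low degree terms of
the Leray spectral sequence for $j$ form the required sequence, with
last term
$$H^2(X,j_\ast\mathscr W)=H^2_c(X-S,\mathscr W)=W_G.$$
Here the first equality holds because $j_\ast\mathscr W/j_!\mathscr W$
has finite support, and the second is Poincar\'e duality between
$H^2_c$ and $H^0$ \cite[XVIII 3.2.6]{SGA4}. All the groups in the
sequence are finite \cite[1.1]{D}.

If $F$ has characteristic $\ell$, take the direct limit over the finite
submodules of $W$. Otherwise write $W=M\otimes_{\mathcal O}F$, where
$M$ is a $G$-stable lattice over the ring of integers $\mathcal O$ of a
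finite extension of $\mathbb Q_\ell$. Take the inverse limit of the
statements for $M/\ell^nM$, and tensor with $F$. By finiteness, this
preserves exactness and yields continuous cohomology \cite[\S 2]{T}.
\end{proof}

Let $C(G,E)$ be the vector space of continuous maps $G\to E$, and put
$$L=C(G,E)\times\prod_{s\in S}E,\qquad x_0=(\rho_0,(1)_{s\in S})\in L,
\qquad K=E\times\prod_{s\in S}E^{G_s}.$$
A {\it framed lifting} over $A$ is an element $x=(\rho,(P_s))$ of
$x_0+\mathfrak m_A\otimes L$ such that
\begin{equation}\label{eqs}
\rho(g_1g_2)=\rho(g_1)\rho(g_2)\quad(g_1,g_2\in G),\qquad
\rho(g)P_s=P_s\rho_0(g)\quad(g\in G_s).
\end{equation}
Since $K$ is an $F$-algebra, $1+\mathfrak m_A\otimes K$ is a group. It
acts on framed liftings by
$$(Q,(Q_s))\,x=(Q\rho Q^{-1},(QP_sQ_s^{-1})).$$

\begin{lemma}\label{orbits}
The map $x\mapsto\rho$ identifies the set of orbits with $R(A)$.
\end{lemma}

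\begin{proof}
Let $\rho$ represent an element of $R(A)$, and choose invertible $P_s$
satisfying (\ref{eqs}). The reduction $\bar P_s\in\mathrm{GL}(F^r)$
commutes with $\rho_0(G_s)$, so $(\rho,(P_s\bar P_s^{-1}))$ is a framed
lifting. In a framed lifting, $\rho$ determines $P_s$ up to a right
factor in $1+\mathfrak m_A\otimes E$ commuting with $\rho_0(G_s)$.
Expanding in a basis of $\mathfrak m_A$, we see that these factors form
the group $1+\mathfrak m_A\otimes E^{G_s}$.
\end{proof}

The linear part of the action is
$$\partial:K\to L,\qquad
\partial(a,(b_s))=(a\rho_0-\rho_0a,(a-b_s)).$$
Indeed, for an ideal $\mathfrak a\subset\mathfrak m_A$ and
$u\in\mathfrak a\otimes K$, we have
\begin{equation}\label{linear}
(1+u)x\equiv x+\partial u\mod\mathfrak m_A\mathfrak a.
\end{equation}
Choose a subspace $N$ with $L=\partial K\oplus N$. Call a framed
lifting {\it normal} if it lies in $x_0+\mathfrak m_A\otimes N$, and
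let $D(A)$ be the set of normal framed liftings over $A$.

\begin{lemma}\label{slice}
(i) For a surjection $B\to A$ in $\mathcal C$, the map $D(B)\to
D(A)\times_{R(A)}R(B)$ is surjective.

(ii) If $E^G=F$, then $D\to R$ is an isomorphism.
\end{lemma}

\begin{proof}
(i) The group $1+\mathfrak m_B\otimes K$ maps onto $1+\mathfrak
m_A\otimes K$. So an element of the fibre product is represented by a
framed lifting $x$ over $B$ which is normal modulo $\mathfrak
a=\ker(B\to A)$. The component of $x-x_0$ along $\partial K$ is then
$\partial u$ for some $u\in\mathfrak a\otimes K$. By (\ref{linear}),
$(1-u)x$ agrees with $x$ modulo $\mathfrak a$ and is normal modulo
$\mathfrak m_B\mathfrak a$. Repeat with $\mathfrak m_B\mathfrak a$ in
place of $\mathfrak a$, until the ideal is zero.

(ii) Surjectivity is the case $A=F$ of (i). Suppose $x$ and $y=(1+u)x$
are normal, with $u\in\mathfrak m_A^n\otimes K$ and $n\geq1$. Since
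$\partial K\cap N=0$, (\ref{linear}) gives $\partial u\equiv0$ modulo
$\mathfrak m_A^{n+1}$. The kernel of $\partial$ is the diagonal copy of
$E^G=F$. Hence $u$ is congruent modulo $\mathfrak m_A^{n+1}$ to a
scalar $c\in\mathfrak m_A^n$. Scalars act trivially, so we may divide
$1+u$ by $1+c$, which replaces $n$ by $n+1$. Eventually $u=0$, and
$x=y$.
\end{proof}

The equations (\ref{eqs}) have degree two and are satisfied by $x_0$.
For $x=x_0+v$ they therefore read
$$dv+q(v,v)=0,$$
where $d:L\to L'$ is linear, $q:L\times L\to L'$ is bilinear, and $L'$
is the space of all maps $(G\times G)\sqcup\coprod_sG_s\to E$. Put
$T=N\cap\ker d$, so that $D(F[\epsilon])=x_0+\epsilon T$.

\begin{lemma}\label{tangent}
The map $D(F[\epsilon])\to R(F[\epsilon])$ is bijective, and
$$T\cong R(F[\epsilon])\cong H^1(X,j_\ast\mathscr End(\mathscr F)).$$
\end{lemma}

\begin{proof}
By Lemma \ref{orbits} and (\ref{linear}), $R(F[\epsilon])=\ker
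d/\partial K$, and $T$ maps isomorphically onto this quotient. An
element $v=(\delta\rho_0,(a_s))$ of $L$ lies in $\ker d$ exactly when
$\delta$ is a $1$-cocycle and $\delta(g)=a_s-g\cdot a_s$ for $g\in
G_s$. So $v\mapsto[\delta]$ maps $\ker d$ onto the kernel of
$\mathrm{res}$ in $H^1(G,E)$, and it kills $\partial K$. Conversely, if
$\delta(g)=a-g\cdot a$ on $G$, then $a-a_s\in E^{G_s}$ and
$v=\partial(a,(a-a_s))$. Now apply Lemma \ref{coh}.
\end{proof}

In particular $T$ has finite dimension $m$. Choose a basis
$e_1,\ldots,e_m$ of $T$, and let $\Lambda=F[[t_1,\ldots,t_m]]$, with
maximal ideal $\mathfrak n$. Put $\tau=\sum t_ie_i$. Choose any linear
map $h:L'\to N$ such that $dh$ is the identity on $d(N)$. The equation
\begin{equation}\label{recursion}
\xi=\tau-hq(\xi,\xi)
\end{equation}
determines, degree by degree, a power series $\xi$ in $t_1,\ldots,t_m$
with coefficients in $N$ and no constant term. Substitute $x_0+\xi$ in
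(\ref{eqs}), and let $J\subset\Lambda$ be the ideal generated by the
matrix entries of the differences of the two sides. Since
$\xi\equiv\tau$ modulo $\mathfrak n^2$ and $d\tau=0$, we have
$J\subset\mathfrak n^2$.

\begin{lemma}\label{rep}
The map $\varphi\mapsto x_0+\varphi(\xi)$ is a bijection
$\mathrm{Hom}(\Lambda/J,A)\to D(A)$.
\end{lemma}

\begin{proof}
For $\varphi\in\mathrm{Hom}(\Lambda,A)$, the element $x_0+\varphi(\xi)$
lies in $D(A)$ if and only if $\varphi(J)=0$. So we must show that if
$x_0+v\in D(A)$, then $v=\varphi(\xi)$ for a unique
$\varphi\in\mathrm{Hom}(\Lambda,A)$. The element
$$w=v+hq(v,v)=v-hdv$$
of $\mathfrak m_A\otimes N$ is killed by $d$, so it lies in $\mathfrak
m_A\otimes T$. Hence exactly one $\varphi$ satisfies $\varphi(\tau)=w$,
and by (\ref{recursion}) it is the only candidate. Both $v$ and
$\varphi(\xi)$ solve the equation $z=w-hq(z,z)$ in $\mathfrak
m_A\otimes N$. Two solutions which agree modulo $\mathfrak m_A^n$ agree
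modulo $\mathfrak m_A^{n+1}$, so $v=\varphi(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i), (ii), (iv)]
Let $R_{\mathrm{univ}}=\Lambda/J$, and let
$(\rho_{\mathrm{univ}},(P_s))$ be $x_0+\xi$ modulo $J$. It satisfies
(\ref{eqs}), so $\rho_{\mathrm{univ}}$ is a homomorphism lifting
$\rho_0$ and equal to $P_s\rho_0P_s^{-1}$ on $G_s$. It is continuous
modulo each $\mathfrak n^n$ because the coefficients of $\xi$ lie in
$L$. Lemma \ref{rep} identifies $\Phi$ with $D\to R$. Thus (i) is Lemma
\ref{slice} (ii), (ii) is Lemma \ref{tangent}, and (iv) follows from
Lemmas \ref{slice} (i) and \ref{tangent}.
\end{proof}

\section{Vanishing of the obstruction}

It remains to show that $J=0$ when $E^G=F$. The product formula
mentioned in the introduction is the identity
$\sigma\circ\mathrm{res}=0$ of Lemma \ref{coh}, for a module with
trivial action.

\begin{lemma}\label{lift}
If $E^G=F$, then $R(B)\to R(A)$ is surjective for every surjection
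$B\to A$ in $\mathcal C$.
\end{lemma}

\begin{proof}
If $S$ is empty, replace it by one point $s$. This changes neither
$E^G$ nor $R$, since the new local condition just says that $\rho$ is
unramified at $s$. So assume $S$ is nonempty. By induction on the
length, we may also assume that the kernel of $B\to A$ is a line
$F\epsilon$ with $\epsilon\,\mathfrak m_B=0$. The kernel of
$\mathrm{GL}(B^r)\to\mathrm{GL}(A^r)$ is then $1+\epsilon E\cong E$,
and conjugation by any lifting of $\rho_0(g)$ acts on it as $g$ does.

Take a framed lifting over $A$, and lift it arbitrarily to an element
$(\rho,(P_s))$ of $x_0+\mathfrak m_B\otimes L$. The formula
$\rho(g_1)\rho(g_2)=(1+\epsilon c(g_1,g_2))\rho(g_1g_2)$ defines a
$2$-cocycle $c$ with values in $E$. By Lemma \ref{coh}, it is the
coboundary of a $1$-cochain $b$. After replacing $\rho$ by $(1-\epsilon
b)\rho$, we may assume that $\rho$ is a representation. Then
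\begin{equation}\label{error}
\rho(g)=(1+\epsilon\delta_s(g))P_s\rho_0(g)P_s^{-1}\qquad(g\in G_s)
\end{equation}
for $1$-cocycles $\delta_s:G_s\to E$. Let
$\Delta=([\delta_s])\in\bigoplus_sH^1(G_s,E)$. We claim that
$\sigma(\Delta)=0$.

The multiplicative group $W=1+\mathfrak m_B$, with trivial action, is a
module. Indeed, it is $\ell$-primary torsion in characteristic $\ell$,
and in characteristic $0$ the logarithm identifies it with the vector
space $\mathfrak m_B$. In either case
$$f:E\to W,\qquad f(a)=\det(1+\epsilon a)=1+\epsilon\,\mathrm{Tr}(a)$$
is a morphism of modules. The invariant linear forms on $E$ are the
maps $a\mapsto\mathrm{Tr}(aa')$ with $a'\in E^G=F$. So the trace
identifies $E_G$ with $F$, and $f_\ast:E_G\to W_G=W$ is injective.
Taking determinants in (\ref{error}), we see that the $f\circ\delta_s$
are the restrictions of a single global character, namely
$\chi=\det\rho/\det\rho_0\in H^1(G,W)$. Therefore
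$$f_\ast\sigma(\Delta)=\sigma(f_\ast\Delta)
=\sigma(\mathrm{res}\,\chi)=0,$$
and the claim follows.

By Lemma \ref{coh}, there are now a $1$-cocycle $\delta:G\to E$ and
elements $a_s\in E$ with $\delta_s(g)-\delta(g)=a_s-g\cdot a_s$ for
$g\in G_s$. By (\ref{error}),
$$\big((1-\epsilon\delta)\rho,\;((1+\epsilon a_s)P_s)\big)$$
is a framed lifting over $B$. It reduces to the given one over $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
By part (i) and Lemma \ref{lift}, the projection
$\Lambda/J\to\Lambda/\mathfrak n^2$ lifts successively to all the rings
$\Lambda/\mathfrak n^n$. In the limit we obtain a local endomorphism of
the $F$-algebra $\Lambda$ which kills $J$ and is the identity modulo
$\mathfrak n^2$. Such an endomorphism is the identity on every
$\mathfrak n^n/\mathfrak n^{n+1}$, hence injective. So $J=0$ and
$R_{\mathrm{univ}}=F[[t_1,\ldots,t_m]]$.
\end{proof}

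\end{document}
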